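\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\BO}{B_{\mathcal{O}}}
\newcommand{\Lop}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title{A gradient estimate and surgery for rotationally invariant Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Buttsworth, Hallgren and Zhang: every closed rotationally invariant Riemannian manifold admits a Ricci flow with surgery, and as the surgery parameters tend to zero these flows subconverge to a rotationally invariant Ricci flow spacetime with equivariant canonical neighborhoods. The proof rests on a pointwise estimate, obtained from the scalar maximum principle, which says that at high curvature the curvature radius is almost $1$-Lipschitz as a function of the orbit radius. This estimate passes through surgery unchanged. No structure theory of $\kappa$-solutions or of the standard solution is needed.
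\end{abstract}

\tableofcontents

\section{Introduction}

A Ricci flow on a closed manifold may become singular in one region while it remains smooth elsewhere. Hamilton \cite{Ham97} and Perelman \cite{Per03} continued such flows by \textit{surgery}, cutting along thin necks and attaching caps. The result depends on the scale of the cuts. In dimension three, Kleiner and Lott \cite{KL} let this scale tend to zero and obtained a \textit{Ricci flow spacetime}, and Bamler and Kleiner \cite{BK} proved that it depends only on the initial metric.

In higher dimensions, rotationally invariant metrics are a natural class in which to seek such a theory. Angenent and Knopf \cite{AK} constructed neckpinches in this class, and flows emerging from particular singularities were found in \cite{ACK,Car}. Arbitrary closed initial data were treated by Buttsworth, Hallgren and Zhang \cite{BHZ}. Our purpose is to give a short proof of their main result, \cite[Theorem 1.1]{BHZ}.

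\begin{thm}[Existence]\label{main}
Let $(M^{n+1},g_0)$, $n\ge2$, be a closed rotationally invariant Riemannian manifold, scaled so as to be normalized.
\begin{enumerate}[(i)]
\item For all sufficiently small surgery parameters, there is a rotationally invariant Ricci flow with surgery starting at $g_0$. It is defined for all $t\in[0,\infty)$ and is $\kappa_0(n)$-noncollapsed below scale $1$.
\item Every sequence of these flows whose parameters tend to zero has a subsequence converging, via equivariant maps, to a rotationally invariant Ricci flow spacetime. This spacetime becomes extinct in finite time, and its scalar curvature is proper and bounded below.
\item For each $\epsilon>0$ there is $r=r(\epsilon,n)>0$ such that every such spacetime satisfies the equivariant $\epsilon$-canonical neighborhood assumption below scale $r$.
\end{enumerate}
\end{thm}

The terms are defined in Sections 2 and 4. As in \cite[Section 4.1]{BHZ}, normalization only fixes the unit of length, and the surgery algorithm is Perelman's: at a singular time, components of high curvature are discarded, and horns are cut along strong $\delta$-necks and capped. We make two choices differently. We use our own profile for the standard cap, and we express the thresholds through a quantity $\rho$ which is comparable to $R^{-1/2}$ at high curvature.

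The proof in \cite{BHZ} adapts the three-dimensional theory. It uses the compactness and classification of rotationally invariant $\kappa$-solutions \cite{LZ}, Perelman's canonical neighborhood argument, the standard solution, the induction that carries canonical neighborhoods through surgeries, and the convergence theorem of \cite{KL}. We replace these by an a priori estimate. Write $g=ds^2+\psi^2g_{\Sp^n}$, let $L$ be the sectional curvature of planes tangent to the orbits, and put $\rho=(L+\Lambda)^{-1/2}$ for a dimensional constant $\Lambda$. We show that
\begin{equation}\label{intro}
|\rho_s|\le\Big(1+\frac{C}{|\log\rho|}\Big)|\psi_s|.
\end{equation}
The leading constant $1$ is what matters. At high curvature $(\psi/\rho)^2$ is close to $1-\psi_s^2$. So either $\psi_s$ is small, as on a neck, or $\psi$ is definitely smaller than $\rho$. In the second case, \eqref{intro} forces $\psi$ to reach zero before $\rho$ can, and the manifold closes up smoothly nearby.

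The second theorem of \cite{BHZ} follows quickly from our construction together with the uniqueness theorems of Bamler--Kleiner \cite{BK} and Haslhofer \cite{Has}.

\begin{thm}[Equivariant stability]\label{stability}
If closed rotationally invariant manifolds $(M,g_j)$ converge in the smooth Cheeger--Gromov sense to a rotationally invariant manifold $(M,g_\infty)$, then the associated spacetimes converge via equivariant diffeomorphisms.
\end{thm}

We do not reprove uniqueness, which plays no part in Theorem \ref{main}. Nor do we treat the effective stability estimates, the counting of bumps, or the blowup rate in \cite{BHZ}.

Several ideas below come from earlier work. Basing a surgery construction on a pointwise gradient estimate is the strategy of Huisken and Sinestrari \cite{HS} for mean curvature flow. The closest precedent for \eqref{intro} is the bound $\psi^2|L-K|\le C$ of \cite{AK}, where $K$ is the radial curvature. That bound degenerates at the poles; a weighted version near the poles appears in \cite{Ada}, for a flow emerging from a particular neckpinch. Our preliminary pinching estimate is of Hamilton--Ivey type \cite{Ham95b,Ive}. The automatic noncollapsing, the extinction argument and the use of warping functions for equivariant compactness are from \cite{BHZ}, and we include their proofs. The new steps are the following:
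\begin{itemize}
\item we prove \eqref{intro} with explicit barriers;
\item we deduce canonical neighborhoods from it, without any prior knowledge of $\kappa$-solutions;
\item we define the surgery cap by an ordinary differential equation that preserves the estimate exactly; and
\item we construct the limiting spacetime as an open subset of $M\times[0,\infty)$ with its poles filled in.
\end{itemize}

\section{Preliminaries and notation}

\subsection{Conventions and standard results}

Throughout, $n\ge2$, and $c,C$ are positive constants depending only on $n$ unless we say otherwise. The words \textit{invariant} and \textit{equivariant} refer to $O(n+1)$. A \textit{rotationally invariant manifold} is a disjoint union of invariant open subsets of $\Sp^{n+1}$ or $\Sp^1\times\Sp^n$, with the standard action and an invariant metric. Initial data are assumed connected. Fixed points are called \textit{poles}, and $\BO(x,r)$ is the union of the orbits meeting $B(x,r)$.

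A \textit{Ricci flow spacetime} \cite{KL} over an interval $I$ is a manifold $\M$ with a submersion $\ft:\M\to I$ such that $\partial\M=\ft^{-1}(\partial I)$, a vector field $\partial_t$ with $\partial_t\ft=1$, and a metric $g$ on the slices $\M_t=\ft^{-1}(t)$ whose Lie derivative along $\partial_t$ is $-2Rc$. Slices may be empty. The spacetime is rotationally invariant if $O(n+1)$ acts on it preserving these data, with rotationally invariant slices. Integral curves of $\partial_t$ are \textit{worldlines}, and a set \textit{survives} on a time interval if the worldlines of its points are defined there.

A metric is \textit{$\kappa$-noncollapsed below scale $r_0$} if every precompact ball of radius $r\le r_0$ on which $|Rm|\le r^{-2}$ has volume at least $\kappa r^{n+1}$. A \textit{$\kappa$-solution} is a complete nonflat Ricci flow on $(-\infty,0]$, with uniformly bounded nonnegative curvature operator, which is $\kappa$-noncollapsed on all scales.

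\begin{defin}
A point $x\in\M$ has an \emph{equivariant $\epsilon$-canonical neighborhood} if there are a rotationally invariant $\kappa$-solution $\bar g_t$, a point $\bar x$ of its final slice with $R(\bar x)=1$, and an equivariant embedding $\phi:\BO(\bar x,\epsilon^{-1})\to\M_{\ft(x)}$ such that
\[
\phi(\bar x)=x,\qquad \|R(x)\phi^*g-\bar g_0\|_{C^{\lfloor1/\epsilon\rfloor}}<\epsilon .
\]
The corresponding \emph{assumption below scale $r$} is that this holds whenever $R(x)\ge r^{-2}$. We call $x$ the center of a \emph{strong equivariant $\epsilon$-neck} if, moreover, $\bar g_t$ is the shrinking cylinder, the image of $\phi$ survives backward for time $R(x)^{-1}$, and the rescaled flow is $\epsilon$-close to $\bar g_t$ on $[-1,0]$.
\end{defin}

The proof of Theorem \ref{main} uses the following classical facts.
\begin{enumerate}[(F1)]
\item On a closed manifold the Ricci flow exists, is unique, and continues while the curvature is bounded. If $|Rm|\le r^{-2}$ initially, then $|Rm|\le2r^{-2}$ on $[0,cr^2]$ \cite{Ham82,Ham95b}.
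\item If $|Rm|\le r^{-2}$ on a precompact ball $B(x,r)$ during $[t-r^2,t]$, then $|\nabla^kRm|(x,t)\le C_kr^{-k-2}$ \cite{Shi}. The same holds up to the initial time, with constants depending also on the derivatives of the initial curvature \cite[Chapter 3]{MT}. Bounds on all $\nabla^kRm$ give $C^k$ bounds for the metric in normal coordinates, and propagate such bounds along worldlines \cite{Ham95a}.
\item A complete ancient flow with nonnegative curvature operator, bounded on compact time intervals, satisfies $\partial_tR\ge0$ \cite{Ham93}.
\end{enumerate}

\subsection{Rotationally invariant metrics}

Away from the poles $g=ds^2+\psi^2g_{\Sp^n}$, where $g_{\Sp^n}$ is the unit round metric. The curvature operator is diagonal, and the radial and orbital sectional curvatures are
\[
K=-\frac{\psi_{ss}}{\psi},\qquad L=\frac{1-\psi_s^2}{\psi^2}.
\]
With $A:=L-K$ and $\mu:=\psi_s/\psi$, we have
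\begin{equation}\label{static}
L_s=-2\mu A,\qquad \psi^{-2}=L+\mu^2,\qquad R=n(n+1)L-2nA.
\end{equation}
Smoothness at a pole means that $\psi$ extends to a smooth odd function of the distance to the pole, with slope $1$. Hence $K$ and $L$ are smooth there, and $A=O(\psi^2)$.

Let $\ell$ denote the length of the orbit space of a component $\Sp^1\times\Sp^n$, and set $\ell=\infty$ for any other component. A closed manifold is \textit{normalized} if $|K|,|L|,|L_s|\le1$ and $\ell\ge1$. This can always be arranged by scaling.

\begin{lem}\label{noncollapse}
Every connected rotationally invariant manifold is $\kappa_0(n)$-noncollapsed below scale $\ell$.
\end{lem}

\begin{proof}
After scaling, $|L|\le1$ on the precompact ball $B(x,1)$, and $\ell\ge1$. We claim that $B(x,\frac12)$ contains a radial segment of length $\frac1{10}$ on which $\psi\ge\frac18$. If a segment starting at $x$ fails, it contains a point with $\psi<\frac18$. Move from there in the direction of increasing $\psi$. While $\psi\le\frac14$ we have $|1-\psi_s^2|\le\frac1{16}$, so the stretch on which $\psi$ rises from $\frac18$ to $\frac14$ contains the required segment. Now take the intrinsic ball of radius $\frac18$ about each point of the segment within its orbit. The union of these balls lies in $B(x,1)$ and has volume at least $\kappa_0(n)$.
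\end{proof}

\begin{lem}\label{compact}
Let $x_i$ be points at time $0$ in rotationally invariant spacetimes, with $\psi(x_i)$ bounded and $\ell_i\to\infty$, and let $\tau_0\in(0,\infty]$. Suppose that for all $\tau<\tau_0$ and $D<\infty$, and for large $i$, the set $\BO(x_i,D)$ is precompact and survives on $[-\tau,0]$ with $|Rm|\le C(\tau)$. Then a subsequence converges smoothly, via equivariant embeddings, to a complete pointed rotationally invariant flow on $(-\tau_0,0]$ with $\ell=\infty$.
\end{lem}

\begin{proof}
At time $0$, consider $\psi_i$ along a radial geodesic through $x_i$, letting it change sign at poles. It solves $\psi_i''=-K_i\psi_i$ with bounded initial values, and $K_i$ is bounded in every $C^k$ by (F2). So a subsequence converges in $C^\infty_{loc}(\R)$. The limit satisfies $|1-\psi'^2|\le C\psi^2$. Its zeros therefore have slope $\pm1$ and are limits of zeros of $\psi_i$, and $\psi$ is odd about each of them. Thus a component of $\{\psi\ne0\}$ whose closure contains $0$ defines a complete smooth metric. Match its finite endpoints with zeros of $\psi_i$ by affine changes of $s$ tending to the identity. The resulting embeddings are equivariant, and give smooth convergence at time $0$, also at the poles by oddness. Convergence at earlier times follows from (F2) and Arzel\`a--Ascoli.
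\end{proof}

\subsection{Evolution equations}

The Ricci flow preserves rotational invariance, by uniqueness, and takes the form
\begin{equation}\label{flow}
\partial_t\log\psi=-K-(n-1)L=A-nL,\qquad \partial_t(ds)=-nK\,ds .
\end{equation}
At a maximum of $\psi$ we have $K\ge0$ and $L=\psi^{-2}$. Also $-K=\mu_s+\mu^2$, so $\ell'=n\int\mu^2ds$ on $\Sp^1\times\Sp^n$. Hence, on a closed manifold,
\begin{equation}\label{monotone}
\max\psi^2+2(n-1)t\ \text{ is nonincreasing},\qquad \ell\ \text{ is nondecreasing}.
\end{equation}
With $\Box=\partial_t-\Delta$, we have (cf.\ \cite{AK})
\begin{equation}\label{evol}
\begin{split}
\Box\psi&=-\big((n-1)L+n\mu^2\big)\psi,\\
\Box L&=2K^2+2(n-1)L^2-4\mu^2A,\\
\Box A&=2(n-1)LA-2(n+1)\mu^2A.
\end{split}
\end{equation}
The first equation is immediate from $\Delta=\partial_s^2+n\mu\partial_s$. For the second, \eqref{flow} gives $\partial_t(\psi_s)=(n-1)A\psi_s-\psi K_s$, and one subtracts the identities
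\[
\partial_tL=2\mu K_s-2(n-1)\mu^2A+2KL+2(n-1)L^2,\qquad \Delta L=2\mu K_s-2(n-3)\mu^2A+2KA .
\]
The third follows from the second and $\Box R=2|Rc|^2=2n^2K^2+2n(K+(n-1)L)^2$.

\section{Regions of high curvature}

\subsection{The gradient estimate}

For $L\ge-1$, define
\[
F(L)=L+f(L),\qquad f(L)=\tfrac1{20}(L+2)+2n(L+2)^{1-\sigma},\qquad \sigma=\tfrac1{20n}.
\]
Fix $\Lambda=\Lambda(n)\ge10$ so large that $F(L)\le\frac{11}{10}(L+\Lambda)$, and put
\[
P=L+\Lambda,\qquad \rho=P^{-1/2},\qquad G(L)=P^{3/2}\Big(1+\frac{b}{\log P}\Big),\qquad b=20n\Lambda .
\]
Note that $|L|\le P$, $\log P\ge2$ and $\Lambda\rho^2\le2$.

\begin{defin}
A rotationally invariant manifold is \emph{pinched} if $\ell\ge1$ on each component and
\[
L\ge-1,\qquad R\ge-n(n+1),\qquad |A|\le F(L),\qquad |A|\le\psi\,G(L).
\]
A rotationally invariant spacetime is pinched if its slices are.
\end{defin}

A normalized manifold is pinched. Indeed $|A|\le2\le F$ and $G\ge27$. Where $\psi\ge\frac12$ we have $|A|\le4\psi$, and where $\psi\le\frac12$ we have $|\psi_s|\ge\frac12$, so that $|A|\le\psi|L_s|\le\psi$ by \eqref{static}.

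\begin{thm}\label{pinching}
A closed rotationally invariant Ricci flow which is initially pinched remains pinched.
\end{thm}

\begin{proof}
The bounds on $\ell$ and $R$ are preserved by \eqref{monotone} and $\Box R\ge0$. So is the bound on $L$. Indeed $\Box L\ge2\mu L_s$, and at a spatial minimum $\mu L_s$ vanishes or, at a pole, equals $L_{ss}\ge0$.

Let $\Lop=\Box-2(n-1)L+2(n+1)\mu^2$, so that $\Lop A=0$. From \eqref{static} and \eqref{evol},
\begin{align}
\Lop F&=2F'\big(K^2+(n-1)L^2\big)-2(n-1)LF+\mu^2\big(2(n+1)F-4AF'-4A^2F''\big),\label{LF}\\
\psi^{-1}\Lop(\psi G)&=2G'\big(K^2+(n-1)L^2\big)-3(n-1)LG+\mu^2\big((n+2)G-4A^2G''\big).\label{LG}
\end{align}
In \eqref{LG}, the cross term $-2\mu G'L_s$ has cancelled $-4\mu^2AG'$.

Let $\Phi$ be $F$ or $\psi G$. The ratio $|A|/\Phi$ is continuous and vanishes at the poles. The computations below remain valid if the coefficient $2n$ in $f$, respectively $b$ in $G$, is increased, so by approximation we may assume that this ratio is initially less than $1$. At a first point where it equals $1$ we would have $\Lop\Phi=\Lop(\Phi-|A|)\le0$. It therefore suffices to show that $\Lop\Phi>0$ wherever $|A|=\Phi>0$.

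\medskip\noindent\textbf{Step 1: $\Phi=F$.}
The bound on $R$ says that $2A\le(n+1)(L+1)$. Since $F$ is positive, increasing and concave on $[-1,\infty)$, we have $0\le(L+1)F'\le F$. Hence the coefficient of $\mu^2$ in \eqref{LF} is nonnegative. If $L\le0$, the remaining terms have a positive sum. If $L>0$, we use $|K|\ge|A|-L=f$ and $(L+2)f'\ge(1-\sigma)f$ to get
\[
\tfrac12\Lop F>f^2-(n-1)L(f-Lf')\ge f\big(f-(n-1)(2+\sigma L)\big)\ge0 .
\]
Thus $|A|\le F\le\frac{11}{10}P$ at all times.

\medskip\noindent\textbf{Step 2: $\Phi=\psi G$.}
Write $\lambda=\log P$, so that $4\le\lambda^2\le P$. Then
\[
\frac{PG'}{G}=\frac32-\frac{b}{\lambda(\lambda+b)}\ge\max\Big\{1,\frac32-\frac b{\lambda^2}\Big\},\qquad
G''=\frac{3G}{4P^2}-\frac{2b(\lambda-1)}{\lambda^3\sqrt P}\le\frac{3G}{4P^2}.
\]
By Step 1, $n+2-3A^2/P^2\ge\frac13$. Also $L^2/P-L=-\Lambda L/P\ge-\Lambda$. So \eqref{LG} gives
\begin{equation}\label{good}
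\frac{\Lop(\psi G)}{\psi GP}\ge\frac{2K^2}{P^2}+\frac{\mu^2}{3P}-\frac{2nb+3n\Lambda}{\lambda^2}.
\end{equation}
By \eqref{static}, $\psi^{-1}\le\sqrt P+|\mu|$. At a point where $|A|=\psi G$, it follows that
\[
1+\frac b\lambda=\frac{|A|}{\psi P^{3/2}}\le\frac{|A|}{P}\Big(1+\frac{|\mu|}{\sqrt P}\Big)\le1+\frac{|K|}{P}+\frac{11}{10}\frac{|\mu|}{\sqrt P}.
\]
By the Cauchy--Schwarz inequality, the first two terms on the right of \eqref{good} add up to at least $b^2/(5\lambda^2)$. Since $b^2/5>2nb+3n\Lambda$, we conclude that $\Lop(\psi G)>0$.
\end{proof}

We record what pinching implies. By \eqref{static},
\begin{equation}\label{grad}
\rho_s=q\,\psi_s,\qquad\text{where}\quad q:=\frac{A}{\psi P^{3/2}}\quad\text{satisfies}\quad |q|\le\beta(\rho).
\end{equation}
Here $\beta(r):=1+b/\max\{2,\log r^{-2}\}$ is nondecreasing, is bounded by $\beta_0:=1+b/2$, and tends to $1$ as $r\to0$. This is \eqref{intro}. The definition of $\rho$ gives
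\begin{equation}\label{circle}
(\psi/\rho)^2=1-\psi_s^2+\Lambda\psi^2,\qquad\text{and so}\qquad\rho^{-2}\le\psi^{-2}+\Lambda .
\end{equation}
From $|A|\le\frac{11}{10}P$ and $|\psi_s|\le1+\psi$ we obtain
\begin{equation}\label{comparable}
|Rm|\le C\rho^{-2},\qquad R\ge\rho^{-2}-C,\qquad|\rho_s|\le C .
\end{equation}
Along a pinched flow, the same bound on $A$ and \eqref{flow} give
\begin{equation}\label{shrink}
\partial_t\log\psi\le n\Lambda,\qquad \partial_t\log(\psi^{-1}dV)=(2n-1)A-n^2L\le n^2\Lambda .
\end{equation}
Finally, any smooth limit of pinched metrics, rescaled by factors tending to infinity, satisfies
\begin{equation}\label{blowup}
L\ge0,\qquad|L-K|\le\psi L^{3/2}\le L .
\end{equation}
In particular, it has nonnegative curvature operator.

\subsection{Local curvature bounds}

A pinched manifold is \textit{complete above scale $H\ge0$} if $\{\rho\ge a\}$ is compact for every $a>H$. For a spacetime over $I$, we ask this of $\{\rho\ge a\}\cap\ft^{-1}(J)$ for every compact $J\subset I$. Geodesics and worldlines can then be continued as long as $\rho$ stays above a constant larger than $H$. The next lemma is the main use of \eqref{grad}.

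\begin{lem}\label{pole}
Let $x$ be a point, not a pole, of a pinched manifold which is complete above scale $H$. Suppose that $\rho(x)-\beta\psi(x)>H$ for some $\beta\ge\beta(2\rho(x))$. Then the radial geodesic from $x$ in the direction of decreasing $\psi$ reaches a pole, and along it
\[
\rho(x)-\beta\psi(x)\le\rho<2\rho(x).
\]
\end{lem}

\begin{proof}
Since $\psi(x)<\rho(x)$, \eqref{circle} gives $\psi_s(x)\ne0$. Follow the geodesic as long as $\psi_s\neq0$ and $\rho<2\rho(x)$. By \eqref{grad} we have $|\rho-\rho(x)|\le\beta(\psi(x)-\psi)$, so
\[
\rho-\beta\psi\ge\rho(x)-\beta\psi(x)>H,\qquad\rho\le\rho(x)+\beta\psi(x)<2\rho(x).
\]
The first inequality and \eqref{circle} give $\psi_s^2\ge1-\beta^{-2}>0$. Thus the geodesic continues, and neither condition fails, until $\psi$ reaches zero.
\end{proof}

\begin{lem}\label{time}
There is $\theta=\theta(n)\in(0,1)$ with the following property. Let $\M$ be a pinched spacetime over $I$, complete above scale $H$, and let $\rho(x)\ge r>H/\theta$. Then $\BO(x,\theta r)$ survives for all $t\in I$ with $|t-\ft(x)|\le\theta r^2$, and $\rho\ge\theta r$ on it at these times.
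\end{lem}

\begin{proof}
Since $|\rho_s|\le C$, it suffices, after decreasing $\theta$, to treat the worldline of $x$. We may take $r=\rho(x)$, so that $\Lambda\le2r^{-2}$. Put $\alpha=1/(10\beta_0)$.

By \eqref{circle} and \eqref{comparable}, $|Rm|\le C(\psi^{-2}+r^{-2})$. Hence, along a worldline starting with $\psi\ge\alpha r$, both $\psi$ and $g$ change by a factor $1+O(\theta)$ during the given times. For small $\theta$, such a worldline keeps $\rho\ge\alpha r/3$ and survives. This settles the case $\psi(x)\ge\alpha r$.

If $\psi(x)<\alpha r$, move from $x$ in the direction of increasing $\psi$. While $\psi\le2\alpha r$, \eqref{grad} gives $|\rho-r|\le r/5$, and then \eqref{circle} gives $\psi_s^2\ge1-\frac{25}4\alpha^2$. So within distance $r$ we cross an annulus $E$ on which $\psi$ rises from $\alpha r$ to $2\alpha r$. By the first case $E$ survives, and its width and boundary radii change by factors $1+O(\theta)$. At each of the given times, the mean value theorem therefore provides $z\in E$ at which $\psi$ increases outward and
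\[
\psi_s^2\ge1-7\alpha^2,\qquad \tfrac12\alpha r\le\psi\le3\alpha r .
\]
By \eqref{circle}, $(\psi/\rho)^2\le25\alpha^2$ at $z$, so $\rho(z)-\beta_0\psi(z)\ge\beta_0\psi(z)\ge r/20$. Lemma \ref{pole} shows that $E$ encloses a compact disc on which $\rho\ge r/20$. At time $\ft(x)$ this disc contains $x$. For as long as it survives, it remains the disc enclosed by $E$. Hence it keeps $\rho\ge r/20$ and survives throughout.
\end{proof}

\begin{lem}\label{distance}
Let $y_i$ be points of pinched manifolds, complete above scales $H_i$, with $\rho(y_i)\ge r_i\to0$ and $H_i/r_i\to0$. Then there are a subsequence and $\eta>0$ such that, for every $D$, we have $\rho\ge\eta r_i$ on $B(y_i,Dr_i)$ for all large $i$ in the subsequence.
\end{lem}

\begin{proof}
We treat the two radial directions in turn, stopping at a pole if one is reached. Let $D_ir_i$ be the distance to the first point where $\rho=r_i/6$, with $D_i=\infty$ if there is none. If $D_i\to\infty$ along a subsequence we are done, so suppose that $D_i\le D_0$. There is a stretch on which $\rho$ falls from $r_i/3$ to $r_i/6$ while staying between these values. It contains a point $z_i$ with $|\rho_s|\ge1/(6D_0)$, and so $|\psi_s|\ge1/(6\beta_0D_0)$. Since $\psi(z_i)\to0$, \eqref{circle} gives $\limsup\psi(z_i)/\rho(z_i)<1$. As $\beta(r_i)\to1$, there is $\eta\in(0,\frac16)$ with
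\[
\rho(z_i)-\beta(r_i)\psi(z_i)\ge\eta r_i\qquad\text{for large }i.
\]
By Lemma \ref{pole}, a radial geodesic runs from $z_i$ to a pole with $\eta r_i\le\rho<r_i$. It cannot meet $y_i$, so it is the continuation of our geodesic.
\end{proof}

\subsection{Canonical neighborhoods}

\begin{thm}\label{canonical}
For each $\epsilon>0$ there is $r=r(\epsilon,n)>0$ such that, in a pinched spacetime over $[0,\infty)$ which is complete above scale $H$, every point $x$ with $\ft(x)\ge\epsilon$ and $H/r\le\rho(x)\le r$ has an equivariant $\epsilon$-canonical neighborhood.
\end{thm}

\begin{proof}
Consider points $x_i$ of such spacetimes with $\ft(x_i)\ge\epsilon$, $r_i:=\rho(x_i)\to0$ and $H_i/r_i\to0$. Rescale so that $r_i$ becomes the unit of length, dividing $\rho$ by $r_i$ as well, and place $x_i$ at time $0$. It suffices to find a subsequence converging equivariantly to a $\kappa_0$-solution.

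As in the proof of Lemma \ref{time}, there is $y_i\in B(x_i,1)$ with $\psi(y_i)\ge\alpha$. Fix $\tau<\infty$. For large $i$, \eqref{shrink} shows that the worldline $y_i(t)$ keeps $\psi\ge\alpha/2$ on $[-\tau,0]$. By \eqref{circle} it keeps $\rho\ge\alpha/3$, and so it exists on this whole interval.

Call a time $t\le0$ \textit{$\eta$-good} for a subsequence if, for every $D$, we have $\rho\ge\eta$ on $B(y_i(t),D)$ for all large $i$ in that subsequence. By Lemma \ref{distance}, each $t$ is $\eta$-good for some $\eta>0$ and some subsequence of any given sequence. If $t$ is $\eta$-good, then by Lemma \ref{time} these balls survive with $\rho\ge\theta\eta$ for $|t'-t|\le\theta\eta^2$. Lengths in them change by a bounded factor, so all such $t'\le0$ are $\theta\eta$-good.

Pass to a subsequence so that $\inf_{B(y_i(t),D)}\rho$ converges in $[0,\infty]$ for all rational $t\le 0$ and $D>0$. A rational time which is $\eta$-good for a further subsequence is then $\eta/2$-good for the whole sequence. Now let $t\le0$ be arbitrary, and $\eta$-good for a further subsequence. All nearby rational times are $\theta\eta/2$-good for the whole sequence, and hence all times near $t$ are $\theta^2\eta/2$-good for the whole sequence. By compactness, one constant $\eta(\tau)$ serves for all $t\in[-\tau,0]$. Applying Lemma \ref{time} finitely many times, we see that for every $D$ and large $i$ the set $\BO(x_i,D)$ survives on $[-\tau,0]$ with $|Rm|\le C(\tau)$.

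Since $\psi(x_i)\le L(x_i)^{-1/2}\to1$, Lemma \ref{compact} gives a complete ancient limit with $L=1$ at the base point. It has nonnegative curvature operator by \eqref{blowup}, uniformly bounded curvature by (F3), and is $\kappa_0$-noncollapsed on all scales by Lemma \ref{noncollapse}.
\end{proof}

\section{Flowing through singularities}

\subsection{The flow with surgery}

The surgery parameters are two scales with $0<10h\le H$. In this subsection, $o(1)$ denotes a quantity tending to zero as $h\to0$, uniformly in the flow and in $H$.

Let $(M,g_t)$, $t\in[t_0,T)$, be a maximal closed pinched flow. By \eqref{monotone}, $T<\infty$. Put
\[
\Omega=\{x\in M:\limsup_{t\to T}\rho(x,t)>0\}.
\]
By Lemma \ref{time}, $\rho$ is bounded below near each point of $\Omega$ up to time $T$. So $\Omega$ is open, and by (F2) it carries a smooth pinched limit $g_T$. The same lemma shows that if $(x_i,t_i)\to(x,T)$ and $\rho(x_i,t_i)\ge a>0$, then $x\in\Omega$. Hence $\{\rho\ge a\}$ is compact in $(M\times[t_0,T))\cup(\Omega\times\{T\})$. In particular $(\Omega,g_T)$ is complete above scale $0$.

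Discard the components of $\Omega$ on which $\rho<H$. Finitely many remain, and $\rho\to0$ along each of their ends. The part of such an end beyond the last orbit with $\rho=H$ is a \textit{horn}. In each horn choose an orbit with $\rho=h$, the \textit{cutting orbit}.

\begin{lem}\label{horn}
At every point of a horn with $\rho\le4h$, we have $\psi/\rho=1+o(1)$ and $\psi_s=o(1)$. For each fixed $D$ and small $h$, the $Dh$-neighborhood of the cutting orbit lies in the horn and has $\psi=(1+o(1))h$.
\end{lem}

\begin{proof}
If $\beta(8h)\psi<\rho\le4h$ at some point, Lemma \ref{pole} gives a geodesic from it to a pole with $\rho<8h<H$. This geodesic cannot leave the horn, which contains no pole. So $\psi/\rho\ge1/\beta(8h)$, and the first assertion follows from \eqref{circle}. By \eqref{grad} also $\rho_s=o(1)$, which gives the second.
\end{proof}

\begin{lem}\label{cap}
If $h$ is small, the part of a horn beyond the cutting orbit can be replaced by an invariant open disc, the \emph{cap}, so that the new metric is smooth and pinched. The cap has radius at most $4h$, and $\psi,\rho\le2h$ on it.
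\end{lem}

\begin{proof}
Let $s$ vanish on the cutting orbit and increase toward the end. Write $A=w(s)\psi G(L)$, where $w$ is smooth and $|w|\le1$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\frac1{10},\infty)$. Since $\psi_{ss}=-\psi L+\psi A$, the old warping function solves
\begin{equation}\label{ode}
\psi_{ss}=-\psi L+\chi(s/h)\,w(s)\,\psi^2G(L),\qquad L=\frac{1-\psi_s^2}{\psi^2},
\end{equation}
for $s\le0$. Define the new one by continuing this solution to $s>0$. It has $A=\chi w\psi G(L)$, so the inequality $|A|\le\psi G(L)$ holds by construction.

As long as $\psi,\rho\in[h/2,2h]$, we have $L>0$, hence $|\psi_s|<1$, and $|\rho_s|\le2$ by \eqref{grad}. So the solution exists on $[0,h/10]$ with $|\rho-h|\le h/5$. After that $A=0$ and $L$ is constant. The metric is then part of a round sphere of radius at most $(\frac65+o(1))h$, and it closes smoothly before $s=4h$. On the whole cap $\psi\le L^{-1/2}$, so $|A|\le(1+o(1))L$. This gives $|A|\le F(L)$ and $R>0$.
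\end{proof}

\begin{defin}
A \emph{Ricci flow with $(h,H)$-cutoff} is obtained by running the Ricci flow to a singular time, discarding components and capping all horns as above, restarting from the resulting closed (possibly empty) manifold, and repeating.
\end{defin}

\begin{prop}\label{surgery}
There is $h_0(n)>0$ such that, if $h\le h_0$, every normalized $(M,g_0)$ admits a Ricci flow with $(h,H)$-cutoff on $[0,\infty)$. It has finitely many singular times, is pinched, and is empty for $t\ge T_0:=\max_M\psi^2/(2(n-1))$. Moreover, $W(t):=e^{-n^2\Lambda t}\int\psi^{-1}dV$ is nonincreasing.
\end{prop}

\begin{proof}
Theorem \ref{pinching} and Lemma \ref{cap} keep the metric pinched, so each step can be carried out. Surgery does not raise $\max\psi$: before the cutting orbit, each horn contains an orbit with $\rho=3h$, and there $\psi>2h$ by Lemma \ref{horn}. By \eqref{monotone}, nonempty slices occur only for $t<T_0$.

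The quantity $W$ is nonincreasing up to each singular time, by \eqref{shrink} and Fatou's lemma. Up to a constant factor, $\int\psi^{-1}dV=\int\psi^{n-1}ds$. A cap contributes at most $4h(2h)^{n-1}$ to the last integral. By Lemma \ref{horn}, the part it replaces contributes at least $Dh(h/2)^{n-1}$, where $D$ is as large as we like if $h_0$ is small. So each cut lowers $W$ by at least $ce^{-n^2\Lambda T_0}h^n$, and there are finitely many cuts. At a singular time the number of components rises by at most the number of cuts, and it falls if there is no cut. Hence there are finitely many singular times.
\end{proof}

The construction did not need any control of higher derivatives at the cuts. We now verify that the cuts are nevertheless made along strong necks.

\begin{prop}\label{neck}
Given $\delta>0$, if $h\le h_1(\delta,n)$, then each point of a cutting orbit is the center of a strong equivariant $\delta$-neck in the flow before the cut.
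\end{prop}

\begin{proof}
Fix $D$. We claim that, for small $h$, the $Dh$-neighborhood of a cutting orbit at time $T$ survives on $[T-h^2,T]$. Note that $T\ge c>h^2$ by (F1). Assume the claim for the earlier singular times. Let $N$ be the closed $(D+C_1)h$-neighborhood, where $C_1(n)$ is large. By Lemma \ref{horn} it is an annulus. Its backward worldlines keep $\psi\ge h/2$ by \eqref{shrink}, and so $|Rm|\le Ch^{-2}$. Thus lengths in $N$ change by a bounded factor.

Follow $N$ backward. A worldline can stop only in a cap, at the time when that cap is attached. Since $N$ contains no pole, a cap can meet it only in a collar of one of its boundary orbits, of width at most $Ch$ as measured at time $T$. Delete this collar and continue. The new boundary orbit is an earlier cutting orbit, so by induction it survives for the remaining time, and no other cap meets that end of $N$. At most two collars are deleted, and the claim follows.

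Now let $h\to0$ and rescale by $h^{-2}$. By Lemmas \ref{compact} and \ref{horn}, a subsequence converges to a complete flow on $\R\times\Sp^n\times(-1,0]$ with $\psi=1$ at time $0$. By \eqref{blowup}, on each slice $\psi$ is a positive concave function on $\R$, hence constant. So the limit is the shrinking cylinder. At time $0$ it has $R^{-1}=1/(n(n-1))<1$, and the proposition follows.
\end{proof}

In particular $w\to1$ smoothly after rescaling, so the rescaled caps converge smoothly to a fixed \textit{standard cap}. This is the solution of $\psi_{ss}=-\psi L+\chi\psi^2L^{3/2}$ with $\psi=1$ for $s\le0$. It has a round tip, $L>0$, and $K=L(1-\chi\psi\sqrt L)\ge0$.

\subsection{The limiting spacetime}

A flow with $(h,H)$-cutoff defines a spacetime, whose slice at a singular time is the interior of the part left unchanged by surgery. Everything removed or added has $\rho<H$, so this spacetime is pinched and complete above scale $H$.

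\begin{thm}\label{limit}
Let $g_0^j\to g_0$ smoothly be normalized invariant metrics on $M$, and let $\M^j$ be flows with $(h_j,H_j)$-cutoff starting at $g_0^j$, where $H_j\to0$. After passing to a subsequence, there is a pinched spacetime $\M$ with initial slice $(M,g_0)$, complete above scale $0$ and empty for $t\ge T_0$, together with an exhaustion by invariant open sets $V_j$ and time-preserving equivariant embeddings $\Psi_j:V_j\to\M^j$, such that:
\begin{enumerate}[(i)]
\item $\Psi_j^*g^j\to g$ and $\Psi_j^*\partial_t\to\partial_t$ smoothly on compact sets;
\item for each $\bar R$ and large $j$, the sets $V_j$ and $\Psi_j(V_j)$ contain all points with $R\le\bar R$;
\item $\operatorname{Vol}(\M^j_t)\to\operatorname{Vol}(\M_t)$ uniformly in $t$.
\end{enumerate}
\end{thm}

This is the notion of convergence used in \cite{KL,BHZ}.

\begin{proof}
\textbf{Step 1: The limit away from the poles.}
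All the flows are extinct before a common time $T$. Fix $a>0$ and let $j$ be large. By \eqref{shrink}, a worldline followed backward from a point with $\psi\ge a$ keeps $\psi\ge e^{-n\Lambda T}a$. By \eqref{circle}, $\rho$ is bounded below along it, so it reaches time $0$. We may thus use worldlines to regard $\{\psi\ge a\}\subset\M^j$ as a compact subset of $M\times[0,T]$. By Lemma \ref{time} and (F2), on this subset $g^j$ is equivalent to $g_0$ and bounded in every $C^k$, uniformly in $j$.

Set $\psi^j(x,t)=0$ if $x\in M$ does not survive until time $t$ in $\M^j$. For each $a$, the functions $\max\{\psi^j,a\}$ are then uniformly Lipschitz for large $j$. After passing to a subsequence, $\psi^j$ converges uniformly to a continuous function $\psi$, and $g^j$ converges smoothly on compact subsets of
\[
\mathcal U:=\{\psi>0\}\subset M\times[0,T_0)
\]
to a pinched Ricci flow $g$ with warping function $\psi$.

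\medskip\noindent\textbf{Step 2: Filling in the poles.}
Put $u=\psi/\rho$ and $u_0=1/(2\beta_0)$. On $\{u\le u_0\}$ we have $|qu|\le\frac12$ and $|\psi_s|\ge\frac12$, and \eqref{grad} gives
\[
\rho\,u_s=(1-qu)\psi_s,\qquad\Big|\frac{d\log\rho}{du}\Big|=\frac{|q|}{1-qu}\le\frac1{u_0}.
\]
Along a radial geodesic in this set, therefore, $|u_s|\ge c$ and $\rho$ varies by a factor less than $3$. In $\mathcal U$, the geodesic continues while $\psi=u\rho$ is bounded below, so $u$ runs through all of $(0,u_0]$.

The orbits in $\mathcal U$ with $u=u_0$ form a one-manifold $\Gamma$ on which time is a local coordinate. Let $\mathbb D\subset\R^{n+1}$ be the closed ball of radius $u_0$, and let $\omega\in\Sp^n$ be the angular coordinate. Assign to a point the vector $\xi=u\omega$ and the orbit in $\Gamma$ reached by moving radially outward. This gives a diffeomorphism
\[
\{u\le u_0\}\longrightarrow(\mathbb D\setminus\{0\})\times\Gamma ,
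\]
which we call the \textit{polar chart}. Define $\M$ by adding the axis $\{0\}\times\Gamma$ to $\mathcal U$. It is a smooth manifold with an $O(n+1)$-action; it is Hausdorff because $u$ extends continuously by zero.

The same chart is defined in $\M^j$, over the set $\Gamma^j$ of orbits with $u=u_0$ and $\rho>3H_j$. There the inward geodesics end at poles, so the chart has range $\mathbb D\times\Gamma^j$. In normal coordinates $y$ about a pole, transported along worldlines, we have $\xi=\rho^{-1}(\psi/|y|)\,y$. Here $(\psi/|y|)^2$ is the coefficient of $g^j$ in directions orthogonal to $y$, a smooth even function of $|y|$. Where $\rho\ge a$, Lemma \ref{time} and (F2) bound all derivatives of this change of coordinates, and $|u_s|\ge c$ then bounds those of its inverse. So on $\{\rho\ge a\}$ the metric $g^j$, its inverse and $\partial_t$ are bounded in every $C^k$ in the polar charts, uniformly for large $j$.

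\medskip\noindent\textbf{Step 3: The comparison maps.}
Since $u^j\to u$ smoothly and $u_s\ne0$ on $\Gamma$, the implicit function theorem identifies any compact part of $\Gamma$, for large $j$, with a nearby part of $\Gamma^j$, preserving time. Identifying the polar charts gives equivariant embeddings into $\M^j$. Off the axis, when read in $M\times[0,T]$, these embeddings change only the radial coordinate of $M$ and converge smoothly to the identity on compact sets.

Let $\Psi_j$ be this embedding on $\{u\le u_0/3\}$ and the identity on $\{u\ge u_0/2\}$. In between, interpolate the radial coordinate linearly, using a fixed cutoff function of $u$. The maps $\Psi_j$ are equivariant and preserve time. They are embeddings near the axis, converge to the identity away from it, and satisfy $u^j\circ\Psi_j\to u$. Hence they are embeddings on any given compact set for large $j$, and a diagonal argument provides the sets $V_j$. The tensors $\Psi_j^*g^j$ and $\Psi_j^*\partial_t$ converge off the axis, and by Step 2 they have uniform bounds near it. So $g$ and $\partial_t$ extend smoothly to $\M$, which is a pinched spacetime, and (i) holds.

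\medskip\noindent\textbf{Step 4: Completeness and volume.}
Given $a>0$, let $\mathcal K\subset\M$ be the union of $\{\psi\ge u_0a/4\}$ and the discs $\mathbb D\times\{\gamma\}$ whose boundaries lie in this set. Then $\mathcal K$ is compact. A point of $\M$ or $\M^j$ with $\rho\ge a$ either has $u\ge u_0$, and so $\psi\ge u_0a$, or lies in a polar disc whose boundary has $\psi\ge u_0a/3$. Since $\psi^j\to\psi$ uniformly, such a point lies in $\mathcal K$, respectively in $\Psi_j(\mathcal K)$ for large $j$. Thus $\M$ is complete above scale $0$, and (ii) follows from \eqref{comparable}.

By the monotonicity of $W$, the set $\{\psi\le a\}\cap\M^j_t$ has volume $O(a)$, uniformly in $j$ and $t$. The same holds in $\M$ by Fatou's lemma. Together with Step 1, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Propositions \ref{surgery} and \ref{neck} and Lemma \ref{noncollapse}. Part (ii) follows from Theorem \ref{limit} and \eqref{comparable}. For (iii), let $R(x)\ge r^{-2}$ with $r$ small. Then $\rho(x)\le Cr$ by \eqref{comparable}, and $\ft(x)\ge c$ by (F1). We may assume that $\epsilon\le c$ and apply Theorem \ref{canonical} with $H=0$.
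\end{proof}

\section{Equivariant stability}

Only in this section do we use the following theorem.

\begin{thm}[{\cite[Theorem 1.3]{BK} for $n=2$, \cite[Theorem 1.1]{Has} for $n\ge3$}]\label{unique}
Let $\M$ and $\M'$ be complete Ricci flow spacetimes with compact initial slices of dimension $n+1$. Suppose that for every $\epsilon>0$ both satisfy the $\epsilon$-canonical neighborhood assumption below some positive scale. If $n\ge3$, suppose also that the model $\kappa$-solutions have uniformly positive isotropic curvature. Then every isometry $\M_0\to\M'_0$ extends to a diffeomorphism $\M\to\M'$ preserving $\ft$, $\partial_t$ and $g$.
\end{thm}

Completeness here means that worldlines and spatial curves of finite length can be continued while the curvature stays bounded. It follows from completeness above scale $0$. Our models are conformally flat and satisfy \eqref{blowup}, so the isotropic curvature of an orthonormal four-frame is $4L-2A\sum_i\langle e_i,\partial_s\rangle^2\ge2L\ge cR$. Thus Theorem \ref{unique} applies to the spacetimes constructed above. If the initial isometry is equivariant, then so is its extension, because every point other than a pole lies on a worldline from time $0$. So the spacetime associated to $g_0$ is unique up to equivariant isometry.

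\begin{proof}[Proof of Theorem \ref{stability}]
It suffices to show that every subsequence has a further subsequence with the stated convergence. On $\Sp^1\times\Sp^n$ the radial geodesics are closed, so $\ell(g_j)$ lies between twice the injectivity radius and twice the diameter, and the volume bound then controls $\min\psi$. After a common rescaling, we may assume that all the metrics are normalized. Passing to a limit of warping functions as in Lemma \ref{compact}, and matching the poles or the periods by affine changes of $s$, we obtain equivariant convergence of a subsequence to an invariant metric isometric to $g_\infty$.

This metric is equivariantly isometric to $g_\infty$. Indeed, if $A\equiv0$, both are round spheres. Otherwise, near a point where $A\ne0$, the Ricci tensor determines $\pm\partial_s$, $K$ and $L$, and \eqref{static} determines $\psi$ and $\psi_s$. The radial geodesic through this point determines $\ell$, and the equation $\psi_{ss}=-K\psi$ along it determines the whole warping function. So we may assume that $g_j\to g_\infty$ smoothly as invariant metrics.

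Apart from the assertion about volume, the proof of Theorem \ref{limit} used only that the spacetimes $\M^j$ are pinched, complete above scales tending to zero, and extinct by a common time. It therefore applies to the spacetimes associated to the $g_j$. A subsequence converges via equivariant diffeomorphisms to a pinched spacetime which starts at $g_\infty$ and is complete above scale $0$. By Theorems \ref{canonical} and \ref{unique} and the preceding remarks, this limit is equivariantly isometric to the spacetime associated to $g_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} D.~Adams, \textit{Nonuniqueness of four-dimensional Ricci flow through a quotient neckpinch}, arXiv:2612.36462.

\bibitem{ACK} S.~Angenent, M.~C.~Caputo and D.~Knopf, \textit{Minimally invasive surgery for Ricci flow singularities}, J. Reine Angew. Math. 672 (2012), 39--87.

\bibitem{AK} S.~Angenent and D.~Knopf, \textit{An example of neckpinching for Ricci flow on $S^{n+1}$}, Math. Res. Lett. 11 (2004), 493--518.

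\bibitem{BK} R.~Bamler and B.~Kleiner, \textit{Uniqueness and stability of Ricci flow through singularities}, Acta Math. 228 (2022), 1--215.

\bibitem{BHZ} T.~Buttsworth, M.~Hallgren and Y.~Zhang, \textit{Canonical surgeries in rotationally invariant Ricci flow}, arXiv:2201.09387.

\bibitem{Car} T.~Carson, \textit{Ricci flow emerging from rotationally symmetric degenerate neckpinches}, arXiv:1411.3714.

\bibitem{Ham82} R.~Hamilton, \textit{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982), 255--306.

\bibitem{Ham93} R.~Hamilton, \textit{The Harnack estimate for the Ricci flow}, J. Differential Geom. 37 (1993), 225--243.

\bibitem{Ham95a} R.~Hamilton, \textit{A compactness property for solutions of the Ricci flow}, Amer. J. Math. 117 (1995), 545--572.

\bibitem{Ham95b} R.~Hamilton, \textit{The formation of singularities in the Ricci flow}, Surveys in Differential Geometry II, International Press, 1995, 7--136.

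\bibitem{Ham97} R.~Hamilton, \textit{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. 5 (1997), 1--92.

\bibitem{Has} R.~Haslhofer, \textit{Uniqueness and stability of singular Ricci flows in higher dimensions}, Proc. Amer. Math. Soc. 150 (2022); arXiv:2110.03412.

\bibitem{HS} G.~Huisken and C.~Sinestrari, \textit{Mean curvature flow with surgeries of two-convex hypersurfaces}, Invent. Math. 175 (2009), 137--221.

\bibitem{Ive} T.~Ivey, \textit{Ricci solitons on compact three-manifolds}, Differential Geom. Appl. 3 (1993), 301--307.

\bibitem{KL} B.~Kleiner and J.~Lott, \textit{Singular Ricci flows I}, Acta Math. 219 (2017), 65--134.

\bibitem{LZ} X.~Li and Y.~Zhang, \textit{Ancient solutions to the Ricci flow in higher dimensions}, Comm. Anal. Geom. 30 (2022).

\bibitem{MT} J.~Morgan and G.~Tian, \textit{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, American Mathematical Society, 2007.

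\bibitem{Per03} G.~Perelman, \textit{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem{Shi} W.-X.~Shi, \textit{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989), 223--301.

\end{thebibliography}

\end{document}
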